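\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The parabolic Anderson model at large diffusivity:\\
a short proof of space-time ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve $\partial_tu=\kappa\Delta u+\xi u$ on $\Z^d$ with $u(\cdot,0)=\delta_0$, where $\xi$ is a stationary and ergodic space-time random field, and let $\lambda_0(\kappa)$ be its \emph{quenched Lyapunov exponent}. A theorem of Erhard, den Hollander and Maillard states that $\lambda_0(\kappa)\to\E(\xi(0,0))$ as $\kappa\to\infty$ when $\xi$ is G\"artner-hyper-mixing. We give a short proof in which the block size grows like a power of $\kappa$. Bad blocks are then controlled along all paths at once by a union bound, and good blocks by an elementary energy inequality.

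The statement needs one correction. The original proof uses that large blocks are good, which does not follow from the printed hypotheses. We assume a weak form of this property, and show by a counterexample that the theorem is false without it.
\end{abstract}

\section{Introduction and main theorem}\label{S1}

A fast random walk should feel only the mean of an ergodic potential. For the quenched Lyapunov exponent this is delicate, because time tends to infinity first, and so the walk can seek out rare favorable regions. The question was raised by G\"artner, den Hollander and Maillard \cite{GdHM}, who settled it for three particle systems in the weakly catalytic regime. Erhard, den Hollander and Maillard \cite{EdHM15} treated general environments under a mixing condition. Theirs is the only proof in this generality that we know of, and our aim is to simplify it.

The model is introduced in Section~\ref{S1.1} and the results in Section~\ref{S1.2}. Section~\ref{S1.3} spells out the hypotheses, and Section~\ref{S1.4} compares them, and the proof, with \cite{EdHM15}. Statements from that paper are quoted from its arXiv version.

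\subsection{Parabolic Anderson model}\label{S1.1}

Consider
\begin{equation}
\partial_tu(x,t)=\kappa\Delta u(x,t)+\xi(x,t)u(x,t),\qquad u(x,0)=\delta_0(x),\qquad x\in\Z^d,\ t\ge0,
\end{equation}
where $\kappa>0$, $\Delta f(x)=\sum_{\|y-x\|=1}[f(y)-f(x)]$ and $\|\cdot\|$ is the $\ell^1$-norm. As in \cite{EdHM15}, the real-valued field $\xi$ has law $\PP$, is stationary and ergodic under space and time shifts, and has $\E|\xi(0,0)|<\infty$. In particular, it is a.s.\ locally integrable in time. We extend it to negative times by stationarity, and we center it so that $\E(\xi(0,0))=0$.

Under $P_0^\kappa$, let $X$ be the random walk with generator $\kappa\Delta$ started at $0$. The solution is given by the Feynman-Kac formula, which after time reversal reads
\begin{equation}\label{FK}
u(0,t)=E_0^\kappa\Big(e^{\int_0^t\xi(X(s),s)\,ds}\,\one\{X(t)=0\}\Big).
\end{equation}
The quenched Lyapunov exponent is the deterministic quantity
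\begin{equation}\label{lyap}
\lambda_0(\kappa)=\lim_{t\to\infty}\frac1t\log u(0,t)=\lim_{t\to\infty}\frac1t\,\E(\log u(0,t))\qquad\PP\text{-a.s.}
\end{equation}
The two limits exist and agree by the superadditive ergodic theorem; see \cite[Theorem 1.1 and Section 2.1]{GdHM}. We use no other fact about $\lambda_0$, and do not need to know beforehand that it is finite.

\subsection{Main theorem and examples}\label{S1.2}

\begin{theorem}\label{main}
If $\xi$ is G\"artner-hyper-mixing and non-degenerate, then
\begin{equation}
\lim_{\kappa\to\infty}\lambda_0(\kappa)=\E(\xi(0,0)).
\end{equation}
\end{theorem}

Non-degeneracy (Definition~\ref{nondeg}) means that the probability for a large block to be good does not tend to zero. It is absent from the statement in \cite{EdHM15}, but the proof there relies on a stronger property. It cannot be dropped:

\begin{theorem}\label{counter}
In $d=1$ there is a centered G\"artner-hyper-mixing field with $\liminf_{\kappa\to\infty}\lambda_0(\kappa)>0$. It is bounded, Lipschitz in time, and ergodic under space shifts and under time shifts separately.
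\end{theorem}

The correction does not exclude the two families of examples in \cite{EdHM15}.

\begin{example}\label{ex}
After centering, the following fields are non-degenerate.\\
(e1) Independent copies, one per site, of a stationary right-continuous Markov process $Y$ such that $\sup_{t\in[0,1]}|Y_t|$ has all exponential moments.\\
(e2) The zero-range process with rate function $g(k)=k^\beta$, $\beta\in(0,1]$, in a product equilibrium. The case $\beta=1$ is a Poisson field of independent random walks.
\end{example}

\subsection{Definitions}\label{S1.3}

The first two definitions are those of \cite[Section 1.3]{EdHM15}. Fix $A,\alpha\ge1$, $m>0$ and $b,c\in\N_0$. For $R\in\N$ and $(x,k)\in\Z^d\times\Z$, put
\begin{equation}
\tilde B_R(x,k)=\Big(\Z^d\cap\alpha A^R\big(x+[-1-b,1+b)^d\big)\Big)\times\big[(k-c)A^R,(k+1)A^R\big).
\end{equation}
The \emph{$R$-block} $B_R(x,k)$ is the same set with $b=c=0$.

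\begin{definition}[Good and bad blocks]\label{good}
The block $B_R(x,k)$ is \emph{$\delta$-good} for a field $\zeta$ if
\begin{equation}\label{goodeq}
\frac1{|Q|}\sum_{z\in Q}\ \sup_{r\in[s,s+1/m)}\zeta(z,r)\le\delta
\end{equation}
for every $s\in[(k-c)A^R,(k+1)A^R-1/m)$ and every cube $Q=\Z^d\cap(y+[0,\alpha A^R)^d)$, $y\in\Z^d$, with $Q\times\{s\}\subseteq\tilde B_R(x,k)$. If not, it is \emph{$\delta$-bad}.
\end{definition}

Let $\mathcal A_R^{\zeta,\delta}(x,k)$ be the event that, for $\zeta$, the block $B_{R+1}(x,k)$ is $\delta$-good and contains a $\delta$-bad $R$-block. Write $\xi_K=\xi\one\{\xi\ge K\}$.

\begin{definition}[G\"artner-hyper-mixing]\label{mix}
The field $\xi$ is \emph{G\"artner-hyper-mixing} if it has the following three properties.

\smallskip\noindent
(a1) There are $b,c\in\N_0$ and $K\ge0$ such that every $\delta>0$ admits $A_0>1$, $m_0>0$ and $a_1,a_2\in\N$ for which
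\begin{equation}\label{a1}
\PP\Big(\bigcap_{i=1}^n\mathcal A_R^{\zeta,\delta}(x_i,k_i)\Big)\le A^{-4d(2d+1)(d+1)Rn},\qquad\zeta\in\{\xi,\xi_K\}.
\end{equation}
This is required for all $A\ge A_0$, $m\ge m_0$, $\alpha\ge1$, $R,n\in\N$, and all distinct $(x_i,k_i)$ such that the $x_i$ agree modulo $a_1$ and the $k_i$ agree modulo $a_2$.

\smallskip\noindent
(a2) $\E(\exp\{q\sup_{s\in[0,1]}\xi(0,s)\})<\infty$ for every $q\ge0$.

\smallskip\noindent
(a3) For some $C_1\in[0,\operatorname{ess\,sup}\xi(0,0)]$, some $\gamma>[2d(2d+1)+1](d+2)/d$ and all large $L$, the box $\Lambda_L=[-L,L]^d\cap\Z^d$ satisfies
\[
\PP\Big(\sup_{s\in[0,1]}\frac1{|\Lambda_L|}\sum_{y\in\Lambda_L}\xi(y,s)\ge C_1\Big)\le|\Lambda_L|^{-\gamma}.
\]
\end{definition}

\begin{definition}[Non-degeneracy]\label{nondeg}
Take $\alpha=1$, and $b,c,K$ as in (a1). The field $\xi$ is \emph{non-degenerate} if for every $\delta>0$ there is a $\delta'>0$ such that, for all large $A$ and $m$,
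\begin{equation}\label{nd}
\limsup_{R\to\infty}\PP\big(B_R(0,0)\text{ is $\delta$-good for $\xi$ and $\delta'$-good for $\xi_K$}\big)>0.
\end{equation}
\end{definition}

\subsection{Discussion}\label{S1.4}

{\bf 1.} Each event in \eqref{a1} requires a large block to be good, so (a1) gives no information where large blocks are bad. In \cite{EdHM15} this possibility is ruled out by Lemma 3.1, which is used for both $\xi$ and $\xi_K$. Applied to the constant path, that lemma says that the probability in \eqref{nd} tends to $1$, even with $\delta'=\delta$. Hence Theorem~\ref{main} covers every field for which the original argument is valid. The lemma is imported from \cite{EdHM14}, where the threshold for goodness is a large constant and (a3) applies. For $\delta<C_1$, however, (a3) is of no help, and this leaves room for Theorem~\ref{counter}. Our proof does not use (a3). It uses (a1) only with $\alpha=1$, and for $\xi_K$ only at the threshold $\delta'$, which may be large.

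\medskip\noindent
{\bf 2.} In \cite{EdHM15} the block size $A$ stays fixed as $\kappa\to\infty$. A walk that makes about $\kappa t$ jumps can then reach many bad blocks, and one has to show that it is unlikely to linger in them. This takes rearrangement inequalities, large deviations for local times, eigenvalue bounds and several coarse-grainings. We avoid all of these by letting $A$ grow with $\kappa$. Two crude estimates give
\begin{equation}\label{summary}
\lambda_0(\kappa)\le\delta+\underbrace{O(\kappa A^{-8d})}_{\text{bad blocks}}+\underbrace{O(A^{4d}/\kappa)}_{\text{good blocks}},
\end{equation}
and both error terms vanish when $A^{4d}\ll\kappa\ll A^{8d}$.

\medskip\noindent
{\bf 3.} Charging a bad block to the first good block above it is the multiscale idea of Kesten and Sidoravicius \cite{KS}, as used in \cite{EdHM14,EdHM15}. Lemma~\ref{count} is a version of the standard estimate for greedy lattice paths \cite{CGGK,M}, which we prove by a direct count. Treating the quadratic form cube by cube, as in Lemma~\ref{form}, is Neumann bracketing, which also underlies \cite[Appendix B]{EdHM15}. The lower bound on $\lambda_0$ is from \cite{GdHM}.

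\medskip
Section~\ref{S2} derives Theorem~\ref{main} from two propositions, which are proved in Sections~\ref{S3} and~\ref{S4}. The appendices play no role in that proof: Appendix~\ref{AppA} checks Example~\ref{ex}, and Appendix~\ref{AppB} proves Theorem~\ref{counter}.

\section{Two key propositions and proof of Theorem~\ref{main}}\label{S2}

A \emph{path} is a right-continuous function $\Phi\colon[0,t]\to\Z^d$ with $\Phi(0)=0$ that makes a finite number $J(\Phi)$ of jumps, each to a nearest neighbor. For an odd integer $A$, the \emph{$A$-cubes} $\Z^d\cap A(x+[-\frac12,\frac12)^d)$, $x\in\Z^d$, partition $\Z^d$. We will compare $\xi$ with potentials $V$ that are locally integrable in time and satisfy
\begin{equation}\label{V}
V\le M,\qquad\sum_{x\in Q}V(x,s)\le\delta|Q|\quad\text{for all $A$-cubes $Q$ and all $s\ge0$.}
\end{equation}

\begin{proposition}\label{bad}
Let $\xi$ be as in Theorem~\ref{main} and let $\delta>0$. There is a constant $C$ such that, for every large odd $A$, the following holds with positive probability. There are a $V$ satisfying \eqref{V} with $M=CA^d$ and a $W<\infty$ such that, for all $t>0$ and all paths $\Phi$ on $[0,t]$,
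\begin{equation}\label{badeq}
\int_0^t(\xi-V)(\Phi(s),s)\,ds\le W+CA^{-8d}\,\big(t+J(\Phi)\big).
\end{equation}
\end{proposition}

\begin{proposition}\label{energy}
If $V$ satisfies \eqref{V} with $M,\delta\ge0$, then for all $\kappa,t>0$,
\begin{equation}
E_0^\kappa\Big(e^{\int_0^tV(X(s),s)\,ds}\,\one\{X(t)=0\}\Big)\le\exp\Big\{\Big(\delta+\frac{dM^2A^{2d}}\kappa\Big)t\Big\}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Jensen's inequality for the walk conditioned on $X(t)=0$ gives $\E(\log u(0,t))\ge\log P_0^\kappa(X(t)=0)=o(t)$. Hence $\lambda_0(\kappa)\ge0$.

For the upper bound, fix $\delta>0$, take $C$ from Proposition~\ref{bad}, and let $\kappa$ be large. Let $A$ be the least odd integer above $\kappa^{1/(6d)}$, and put $\theta=CA^{-8d}$ and $\kappa'=\kappa e^\theta$. On $[0,t]$, the density of $P_0^{\kappa'}$ with respect to $P_0^\kappa$ is $e^{\theta J(X)-2d(\kappa'-\kappa)t}$. So \eqref{FK} and \eqref{badeq} show that, with positive probability, for all $t$,
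\begin{equation}
u(0,t)\le e^{W+\theta t+2d(\kappa'-\kappa)t}\,E_0^{\kappa'}\Big(e^{\int_0^tV(X(s),s)\,ds}\,\one\{X(t)=0\}\Big).
\end{equation}
Since $\lambda_0(\kappa)$ is deterministic and $\kappa'\ge\kappa$, Proposition~\ref{energy} yields
\begin{equation}
\lambda_0(\kappa)\le\theta+2d\kappa(e^\theta-1)+\delta+\frac{dC^2A^{4d}}\kappa=\delta+O(\kappa^{-1/3}).
\end{equation}
Now let $\kappa\to\infty$ and then $\delta\downarrow0$.
\end{proof}

\section{Proof of Proposition~\ref{bad}}\label{S3}

Section~\ref{S3.1} reduces the proposition to a counting lemma, which is proved in Section~\ref{S3.2}.

\subsection{Proof of Proposition~\ref{bad} subject to a lemma}\label{S3.1}

Take $\alpha=1$, and $\delta'$ as in Definition~\ref{nondeg}. Let $m\ge1$ and the odd integer $A\ge3$ be so large that \eqref{nd} holds, and that \eqref{a1} holds for the two pairs $(\xi,\delta)$ and $(\xi_K,\delta')$. Let $a$ be a common multiple of the moduli $a_1,a_2$ for these pairs. It does not depend on $A$.

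Blocks overlap, so we work with the \emph{$R$-cells}
\begin{equation}
\Gamma_R(v)=\Big(\Z^d\cap A^R\big(x+[-\tfrac12,\tfrac12)^d\big)\Big)\times\big[kA^R,(k+1)A^R\big)\subseteq B_R(v),\qquad v=(x,k)\in\Z^d\times\N_0.
\end{equation}
For each $R$ they partition $\Z^d\times[0,\infty)$. Because $A$ is odd, each $\Gamma_R(v')$ lies in a single $\Gamma_{R+1}(v)$, and then also $B_R(v')\subseteq B_{R+1}(v)$.

Call $\Gamma_R(v)$ \emph{good} if $B_R(v)$ is $\delta$-good for $\xi$ and $\delta'$-good for $\xi_K$, and \emph{bad} otherwise. The spatial part of the cell is one of the cubes in \eqref{goodeq}, and the intervals $[s,s+1/m)$ there cover its time span. Since $\xi_K\ge0$ and $\xi\le K+\xi_K$, a good $R$-cell $Q\times I$ satisfies
\begin{equation}\label{cell}
\xi\le(K+\delta')A^{dR}\ \text{ on }Q\times I,\qquad\sum_{x\in Q}\xi(x,s)\le\delta|Q|\ \text{ for }s\in I.
\end{equation}
Call an $(R+1)$-cell \emph{marked} if it is good and contains a bad $R$-cell.

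\begin{lemma}\label{count}
Almost surely there are $w_R\in\N_0$, $R\in\N$, all but finitely many of them zero, such that for all $R$ and $t$ the graph of any path $\Phi$ on $[0,t]$ meets at most
\begin{equation}
2a^{d+1}\Big(w_R+\frac{2(t+J(\Phi))}{A^{10dR}A^{R+1}}\Big)
\end{equation}
marked $(R+1)$-cells.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{bad}]
Put $V=\xi$ on good $1$-cells and $V=0$ on bad ones. By \eqref{cell}, this $V$ satisfies \eqref{V} with $M=(K+\delta')A^d$.

By \eqref{nd}, with positive probability $\Gamma_R(0)$ is good for infinitely many $R$. We work on this event. The cells $\Gamma_R(0)$ increase to $\Z^d\times[0,\infty)$, so every point lies in a good cell. For a point in a bad $1$-cell, the smallest such cell is marked.

A path spends time at most $A^{R+1}$ in a marked $(R+1)$-cell, and $\xi\le(K+\delta')A^{d(R+1)}$ there. By Lemma~\ref{count}, the left-hand side of \eqref{badeq} is therefore at most
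\begin{equation}
2a^{d+1}(K+\delta')\sum_{R\ge1}A^{d(R+1)}\Big(A^{R+1}w_R+2A^{-10dR}\big(t+J(\Phi)\big)\Big).
\end{equation}
The terms containing $w_R$ add up to a finite $W$, and $\sum_{R\ge1}A^{d-9dR}\le2A^{-8d}$.
\end{proof}

\subsection{Proof of Lemma~\ref{count}}\label{S3.2}

\begin{proof}
If $\Gamma_{R+1}(v)$ is marked, then $\mathcal A_R^{\xi,\delta}(v)$ or $\mathcal A_R^{\xi_K,\delta'}(v)$ occurs. The \emph{type} of the cell records the first of these two that occurs, together with $v$ modulo $a$. There are $2a^{d+1}$ types.

Put $h=A^{10dR}$ and $v_0=0$. Let $F_{R,n}$ be the event that there are $n$ distinct marked cells $\Gamma_{R+1}(v_1),\dots,\Gamma_{R+1}(v_n)$ of the same type with
\begin{equation}\label{short}
\sum_{i=1}^n\|v_i-v_{i-1}\|\le hn.
\end{equation}
The indicator of \eqref{short} is at most $\prod_ie^{1-\|v_i-v_{i-1}\|/h}$, and $\sum_{j\in\Z}e^{-|j|/h}\le3h$. Hence at most $(e(3h)^{d+1})^n$ sequences satisfy \eqref{short}. Since $4d(2d+1)\ge12d$, a union bound and \eqref{a1} give
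\begin{equation}
\PP(F_{R,n})\le2\Big(e(3h)^{d+1}A^{-12d(d+1)R}\Big)^n=2\Big(e\,(3A^{-2dR})^{d+1}\Big)^n.
\end{equation}
For $A\ge3$ this is summable over $R,n\in\N$, so a.s.\ only finitely many $F_{R,n}$ occur. Let $w_R$ be the largest $n$ for which $F_{R,n}$ occurs, or $0$ if there is none.

Suppose that the graph of $\Phi$ meets $n>w_R$ marked $(R+1)$-cells of one type. Choose a point $z_i\in\Gamma_{R+1}(v_i)$ of the graph in each, numbered in order of time, and put $z_0=(0,0)$. Then $\sum_i\|z_i-z_{i-1}\|\le t+J(\Phi)$. As $F_{R,n}$ does not occur,
\begin{equation}
hn<\sum_{i=1}^n\|v_i-v_{i-1}\|\le\sum_{i=1}^n\Big(\frac{\|z_i-z_{i-1}\|}{A^{R+1}}+d+1\Big)\le\frac{t+J(\Phi)}{A^{R+1}}+\frac{hn}2.
\end{equation}
Thus $n\le2(t+J(\Phi))/(hA^{R+1})$. Summing over the types finishes the proof.
\end{proof}

\section{Proof of Proposition~\ref{energy}}\label{S4}

Put $\mu=\delta+dM^2A^{2d}/\kappa$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $\ell^2(\Z^d)$.

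\begin{lemma}\label{form}
If \eqref{V} holds, then $\langle(\kappa\Delta+V(\cdot,s))f,f\rangle\le\mu\|f\|_2^2$ for all $s\ge0$ and all finitely supported $f\colon\Z^d\to\R$.
\end{lemma}

\begin{proof}
Let $Q$ be an $A$-cube and $q=\min_Qf^2$. Sums over $\{x,y\}$ will run over nearest-neighbor edges. Since $Q$ is connected, $0\le f^2-q\le\sum_{\{x,y\}\subseteq Q}|f(x)^2-f(y)^2|$ on $Q$. Hence
\begin{equation}
\sum_QVf^2=q\sum_QV+\sum_QV(f^2-q)\le\delta\sum_Qf^2+MA^d\sum_{\{x,y\}\subseteq Q}|f(x)^2-f(y)^2|.
\end{equation}
Sum over $Q$ and use
\begin{equation}
MA^d\,|f(x)^2-f(y)^2|\le\kappa\,[f(x)-f(y)]^2+\frac{M^2A^{2d}}{4\kappa}\,[f(x)+f(y)]^2.
\end{equation}
Over all edges of $\Z^d$, the first term adds up to $-\kappa\langle\Delta f,f\rangle$, and the second to at most $(dM^2A^{2d}/\kappa)\|f\|_2^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{energy}]
For a finite box $\Lambda\ni0$, put
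\[
f_t(x)=E_0^\kappa\Big(e^{\int_0^tV(X(s),s)\,ds}\,\one\{X(t)=x,\ X([0,t])\subseteq\Lambda\}\Big).
\]
Then $f_0=\delta_0$, $f_t$ vanishes outside $\Lambda$, and on $\Lambda$ it is the absolutely continuous solution of the finite linear system $\partial_tf_t=(\kappa\Delta+V(\cdot,t))f_t$. By Lemma~\ref{form}, $\frac d{dt}\|f_t\|_2^2\le2\mu\|f_t\|_2^2$ for a.e.\ $t$. Therefore $f_t(0)\le\|f_t\|_2\le e^{\mu t}$. Let $\Lambda\uparrow\Z^d$ and use monotone convergence.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\appendix

\section{Proof of the claims in Example~\ref{ex}}\label{AppA}

Fix $\delta>0$ and let $Q$ be a cube. It is enough to find $\tau,\delta'>0$ such that
\begin{equation}\label{suff}
\PP\Big(\sum_{z\in Q}\sup_{[0,\tau]}\xi(z,\cdot)>\delta|Q|\Big)+\PP\Big(\sum_{z\in Q}\sup_{[0,\tau]}\xi_K(z,\cdot)>\delta'|Q|\Big)
\end{equation}
decays exponentially in $|Q|$. Indeed, for $m\ge2/\tau$, a union bound over $O(A^{dR})$ cubes and $O(A^R)$ time intervals then shows that the probability in \eqref{nd} tends to $1$.

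In (e1), both sums have i.i.d.\ terms with exponential moments. By dominated convergence, the terms of the first sum have mean below $\delta$ when $\tau$ is small. Take $\delta'$ above the mean of the terms of the second sum, and apply Cram\'er's theorem.

In (e2), write $\xi=\eta-\rho$, where $\eta$ counts the particles and $\rho$ is their density. Since $\xi_K\le\xi+\rho$, we may take $\delta'=\delta+\rho$ and consider only the first sum. It is at most $\sum_{z\in Q}\xi(z,\tau)+N$, where $N$ is the number of jumps from sites of $Q$ during $[0,\tau]$. Cram\'er's theorem applies to $\sum_{z\in Q}\xi(z,\tau)$. The compensator of $N$ is $H=\int_0^\tau\sum_{z\in Q}g(\eta(z,s))\,ds$, so $\E(e^{N-2H})\le1$. By Cauchy-Schwarz, Jensen's inequality in time and the product form of the equilibrium,
\[
\E(e^{N/2})\le\E(e^{2H})^{1/2}\le\E\big(e^{2\tau g(\eta(0,0))}\big)^{|Q|/2}.
\]
For small $\tau$ this makes $\PP(N>\delta|Q|/2)$ exponentially small. \qed

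\section{Proof of Theorem~\ref{counter}}\label{AppB}

The field consists of brief flashes of many different widths. A flash is switched on only if wider ones occurred at the same place shortly before. Blocks of long duration around it are then already bad, so (a1) does not detect it. Along certain lines, however, wide flashes are frequent, and the walk profits by following such a line. The proof has four steps, in which $C$ denotes absolute constants.

\medskip\noindent
{\bf 1. Construction.} Split the sequence $2,4,8,\dots$ of \emph{radii} into consecutive \emph{generations} $G_4,G_5,\dots$ of sizes $|G_n|=M_n=2^{n^2}$. For $r\in G_n$ choose $D_r\in[4^nr,2\cdot4^nr]$, in such a way that $1$ and all the $1/D_r$ are rationally independent. Let $U_r$ be uniform on $\R/D_r\Z$, and let $\Pi_r$ be a Poisson process on $\Z\times\R$ of intensity $1/(10M_n)$, all independent. Put $\nu=1/100$. A \emph{flash} of radius $r$ is a point $(y,s)\in\Pi_r$ with
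\begin{equation}\label{adm}
y+\nu s-U_r\in[0,1)+D_r\Z.
\end{equation}
A given point satisfies \eqref{adm} with probability $1/D_r$, and at a given time the sites satisfying it are more than $D_r-1$ apart.

The flash has \emph{core} $[y-r,y+r)$ and \emph{box} $[y-2r,y+2r)\times[s-1,s+1]$. Its \emph{profile} vanishes outside the box. At a point $(x,t)$ of the box it equals $\pm(1-1/n)(1-|t-s|)$, with the plus sign exactly when $x$ is in the core. The expected number of boxes meeting a bounded set is finite, because $\sum_n4^{-n}<\infty$.

A flash is \emph{clean} if its box meets the box of no other flash of equal or larger radius. A flash $\beta_n$ of generation $n$ is \emph{lit} if it starts a chain $\beta_n,\beta_{n+1},\dots$ of clean flashes, with $\beta_j$ of generation $j$, whose cores have a common site and whose times satisfy
\begin{equation}\label{chain}
2\le s_{j-1}-s_j\le2\cdot8^j,\qquad j>n.
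\end{equation}
All members of such a chain are lit. Let $\xi$ be the sum of the profiles of the lit flashes.

Their boxes are disjoint, so $|\xi|<1$ and $\xi$ is $1$-Lipschitz in time. The field is stationary, and it is centered because each profile has spatial sum zero. Space shifts act ergodically on $(U_r)$, by rational independence, and are mixing on $(\Pi_r)$. They are therefore ergodic for $\xi$, and the same argument applies to time shifts.

\medskip\noindent
{\bf 2. Most flashes of high generation are lit.} A given flash of generation $j$ fails to be clean with probability at most $C/M_j+C\sum_{i\ge j}4^{-i}\le C4^{-j}$, since this bounds the expected number of obstructing flashes. Here and below, probabilities for a given flash are Palm probabilities.

Fix $(y,s)$, and consider the flashes of generation $j$ with $y$ in their core and with time in $[s-2\cdot8^j,s-8^j]$. Given $U_r$, the number of those of radius $r$ is Poisson with a parameter $\sigma_r\le8^j/M_j\le1$, and $\E(\sigma_r)\in[2^j/(10M_j),2^j/(5M_j)]$. By independence over $r$, there is no such flash with probability at most $\prod_{r\in G_j}(1-\E(\sigma_r)/2)\le e^{-2^j/20}$. The expected number of such flashes that are not clean is at most $C2^j4^{-j}$.

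Hence, with probability at least $1-C2^{-n}$, there is a clean one for every $j>n$. This event depends only on the generations above $n$. On it, any clean flash of generation $n$ at $(y,s)$ is lit.

It follows that $\operatorname{ess\,sup}\xi(0,0)=1$. Since $\xi<1$ and $\xi$ is continuous in time, the event in (a3) is empty for $C_1=1$. So (a3) holds, and (a2) is obvious.

\medskip\noindent
{\bf 3. Verification of (a1).} Take $K=1$, so that $\xi_K=0$, and take $b=5$, $c=2$, $a_1=a_2=7$. For $\delta\ge1$ no block is bad. Let $\delta<1$ and $m\ge4/\delta$, and write $T=A^{R+1}$ and $\ell=\alpha T$. Let $n$ be the first generation with $\min G_n\ge\ell$. Choosing $A_0$ large makes $n$ large, uniformly in $R$ and $\alpha$.

Suppose that $\mathcal A_R^{\xi,\delta}(x,k)$ occurs. Then \eqref{goodeq} fails for an interval $Q\subseteq[(x-2)\ell,(x+2)\ell]$ of $\lceil\ell/A\rceil$ sites and a time $s\in[(k-1)T,(k+1)T-1/m)$. The Lipschitz property gives $\sum_Q\xi(\cdot,s)>\delta|Q|/2$. Only lit flashes whose box contains an endpoint of $Q$ at time $s$ contribute to this sum. There are at most two, so one of them, $\beta$, contributes more than $\delta|Q|/4$. Its core meets $Q$, and its radius satisfies $r\ge\delta\ell/(8T)$. Its height at time $s$ exceeds $\delta/4\ge1/m$, so its box lasts throughout $[s,s+1/m)$.

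Observe that a core of radius at least $\ell$ that comes within $2\ell$ of $Q$ contains $\lceil\ell\rceil$ consecutive sites in the spatial range of $\tilde B_{R+1}(x,k)$. Since $B_{R+1}(x,k)$ is good, this has two consequences.
\begin{itemize}
\item[(i)] $r<\ell$. Otherwise $Q\times[s,s+1/m)$ lies in the box of $\beta$. The profile is largest on the core, so \eqref{goodeq} also fails for every interval inside the core, and $B_{R+1}(x,k)$ is bad.
\item[(ii)] $T<3\cdot8^n$. By (i), the chain of $\beta$ has a later member of generation $n$, whose core comes within $2\ell$ of $Q$. By \eqref{chain}, its time lies in $[s-3\cdot8^n,s]$. At that time $\xi=1-1/n>\delta$ on its core. If $T\ge3\cdot8^n$, this makes $B_{R+1}(x,k)$ bad.
\end{itemize}
So the event is empty unless (ii) holds. In that case it implies that the rectangle
\begin{equation}\label{rect}
[(x-3)\ell,(x+3)\ell]\times[(k-2)T,(k+2)T]
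\end{equation}
contains a flash of radius $r\in[\delta\ell/(8T),\ell)$. As $\ell>\min G_{n-1}=2^{M_{n-2}}\min G_{n-2}$, for large $n$ these radii belong to generations at least $n-2$. Given $(U_r)$, the expected number of such flashes is at most
\[
\sum_r\frac{CT\ell}{rM_{n-2}}\le\frac{CT^2}{\delta M_{n-2}}\le T^{-24}\le A^{-24R},
\]
where the middle inequality holds for large $n$ by (ii). For distinct indices that agree modulo $7$, the rectangles \eqref{rect} are disjoint, so their flashes are independent given $(U_r)$. This proves \eqref{a1}, since $4d(2d+1)(d+1)=24$ when $d=1$.

\medskip\noindent
{\bf 4. Lower bound on $\lambda_0$.} Fix a large $\kappa$, and then a large $n$ with $\min G_n>5\kappa$. Condition on $\mathcal U=(U_r)_{r\in G_n}$. By Kronecker's theorem and compactness, there is a real $z=z(\mathcal U)$, bounded by a constant depending only on $n$, such that $z-U_r\in[0,1)+D_r\Z$ for all $r\in G_n$. The flashes $(y,s)$ of generation $n$ with $|y+\nu s-z|<1$ occur at total rate $1/10$ in time. All others of that generation have $|y+\nu s-z|>D_r-1$.

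Let $|x+\nu t-z|\le4\kappa$. Within generation $n$, only flashes of the first kind can cover $(x,t)$, and those that do have $x$ in their core. Such a flash is obstructed by its own generation with probability at most $4/10$. By Step 2, it is lit with probability at least $6/10-C2^{-n}$. The other generations cover $(x,t)$ with probability at most $\sum_{j\ge4}4^{-j}<1/100$. Hence, for large $n$,
\begin{equation}\label{gain}
\E\big(\xi(x,t)\mid\mathcal U\big)\ge\frac1{10}\Big(1-\frac1n\Big)\Big(\frac6{10}-C2^{-n}\Big)-\frac1{100}\ge\frac1{25}.
\end{equation}

For $t\in\kappa\N$, let $\psi(s)$ be the point of $[-\min(s,t-s),\min(s,t-s)]$ nearest to $z-\nu s$. Then $\psi$ is $1$-Lipschitz, vanishes at $0$ and $t$, and equals $z-\nu s$ outside a set of times of measure at most $\nu t+O(1)$. Let $F$ be the event that $X(t)=0$ and $|X-\psi|\le4\kappa$ on $[0,t]$.

Over a time $\kappa$ the walk has variance $2\kappa^2$. By the invariance principle, it has probability at least $1/C$ to stay within $2\kappa$ of its starting point and to end within $\kappa$ of any prescribed target at distance at most $2\kappa$. Use this with the successive targets $\psi(\kappa),\psi(2\kappa),\dots$. In the last step require the walk to end exactly at $0$, at a cost that depends only on $\kappa$. This gives $\log P_0^\kappa(F)\ge-Ct/\kappa-O(1)$ as $t\to\infty$.

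Restrict \eqref{FK} to $F$, and apply Jensen's inequality, \eqref{gain} and $\xi\ge-1$:
\[
\E(\log u(0,t))\ge\Big(\frac{1-\nu}{25}-\nu-\frac C\kappa\Big)t-O(1).
\]
By \eqref{lyap}, $\liminf_{\kappa\to\infty}\lambda_0(\kappa)\ge1/40$. \qed

\end{document}
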